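# Graded Hoare Logic and the Price of Distance Assertions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graded logics and type systems verify differential privacy by propagating numerical bounds on the distance between two runs of a program. Every function of low sensitivity can be rewritten so that such bounds certify it. We show that the rewriting can cost exponential time. We give a task on $n$ bits that has a private polynomial-time algorithm, but takes time $\exp(n^{1/5-o(1)})$ for every program verified in Graded Hoare Logic with distance assertions. The bound is unconditional. It holds for arbitrary primitives of small arity and for dependent grades, and it remains exponential under a polynomial loss in the privacy parameter. A second bound covers assertions that aggregate many distances in an $\ell_p$ norm. It also shows that spectrally normalised neural networks need exponential size to approximate a polynomial-time $1$-Lipschitz function. Both bounds follow from one phenomenon: a small computation whose sensitivity is certified step by step is fooled by bounded independence, whatever its depth.

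## 1 Introduction

A *grade* is a quantity that is attached to a program and composes along with it. The Graded Hoare Logic (GHL) of Gaboardi, Katsumata, Orchard and Sato [10] combines grades with logical assertions, and so captures logics for cost, failure probability and differential privacy [3,31]. The two ingredients make different demands on a user. Grades are computed by arithmetic, whereas assertions call for proofs.

Tools for differential privacy therefore rely on grades as far as they can. Fuzz and its descendants [9,27,30,36] record how far apart the values of a variable can be in two runs, and calibrate noise to that bound. Such an analysis rejects some private programs. The usual remedy is to rewrite the program or to add a primitive.

Does this remedy always work? For sensitivity it does, if running time is ignored (Example 2). The substantial question is whether an *efficient* private algorithm always has an efficient replacement that the analysis accepts. Hardness of verification [11] does not answer this, because the programmer is free to choose the program.

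In this work we show that the answer is no. We exhibit a task that can be solved in polynomial time with privacy parameter $\varepsilon=n^{-1+o(1)}$. Every solution verified with distance assertions needs time $\exp(n^{1/5-o(1)})$. It needs time $\exp(n^{\Omega(1)})$ even if the parameter is relaxed to $n^{-0.51}$. GHL with assertions about values does verify the efficient solution. Assertions are thus an essential part of the logic, and the cost of giving them up falls on the verified program itself. To our knowledge, no superpolynomial bound of this kind was known.

*Outline.* Section 2 describes the task and the ideas of the proof, and Section 3 defines the logic. The contributions follow in three sections.

- Section 4 treats *graded circuits*, in which each wire has its own vector of sensitivities. Bounded independence fools these circuits at every depth (Theorem 1).
- Section 5 proves a counterpart for *nonexpansive networks*, whose invariant bounds an $\ell_p$ distance between whole memories (Theorem 2).
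- Section 6 passes to adaptive probabilistic programs (Theorem 3) and derives the separations (Theorem 4 and Corollary 1).

Section 8 states which proof principles remain outside our results. One analytic lemma is proved in the appendix.

## 2 Overview of the Lower Bound and its Proof

Our task is the reconstruction of a shared secret [25]. Let $q\ge 8$ be a power of two and let $n=q\log_2q$. Identify a function $\mathbb F_q\to\mathbb F_q$ with its $n$-bit table, and put

$$C_s=\{\,sX^{q/2}+g(X)\;:\;\deg g<q/2\,\}\subseteq\{0,1\}^n\qquad(s=0,1).$$

The task is to output $s$ on inputs from $C_s$, while being private on all inputs. The two sets are at Hamming distance at least $q/2$. Hence the function

$$f_*(x)=\max\bigl(0,\;q/4-\operatorname{dist}(x,C_1)\bigr)\tag{1}$$

is $0$ on $C_0$ and $q/4$ on $C_1$. It has sensitivity $1$, and a Reed–Solomon decoder computes it in polynomial time. For $\varepsilon=24/q$, the following program is $\varepsilon$-differentially private [8] and solves the task:

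$$u:=f_*(x);\quad \mathtt{do}\ v\leftarrow \mathtt{Lap}_{1/\varepsilon}(u);\quad \mathit{out}:=(v>q/8).\tag{2}$$

Testing a distance privately in this way is a standard technique [7].

Expand the first assignment into a straight-line program. Full relational GHL handles this part at grade $0$, by the assignment rule and one use of consequence. The side condition is the true statement that $f_*$ is $1$-Lipschitz. A distance analysis sees only that each output bit of the decoder may change, and reports a sensitivity of order $q$. We must show that no other efficient program does much better.

The only property of $C_s$ that the lower bound uses is that any $q/2$ bits of a random element are uniform. On a uniform input, a function of sensitivity $1$ is concentrated within $O(\sqrt n)$ of its mean. The function $f_*$ shows that this fails under bounded independence. We prove that it holds again, up to logarithms, when the sensitivity is certified by a small circuit. The resulting difference between $C_0$ and $C_1$ is then hidden by the noise.

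The difficulty is depth. An approximation that loses $\sqrt n$ at each gate becomes useless after $\sqrt n$ gates, so we need invariants that lose almost nothing.

For graded circuits we bound the distance at a wire by the total grade of a few sets of coordinates, called *tokens*. The tokens need only cover the disagreements between two inputs in a small window belonging to that wire. To move to the children of the wire, we change the inputs so that they nearly agree on the new windows. We then exchange tokens to cover the new disagreements, at almost no increase in cost.

For networks we construct a *signed* coupling of the two input distributions. Under it the inputs look close, although they are in fact far apart. It is almost nonnegative on every event involving few registers, so no gate can detect that it is not a true coupling.

## 3 Loop Language and Distance Logic

### 3.1 Preliminaries

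A dataset is a string $x\in\{0,1\}^n$, and $\Delta(x,y)$ is the set of coordinates where $x$ and $y$ differ. We write $U$ for the uniform distribution. A distribution is *$t$-wise independent* if any $t$ coordinates are uniform. Throughout, $2\le t\le n$. For $w\in[0,\infty]^n$ we write $w(J)=\sum_{i\in J}w(i)$, and $|w|_1,|w|_2$ for the usual norms. The letter $C$ denotes absolute constants.

The Hellinger distance is $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$. It satisfies $\mathrm{TV}\le h$ and $h^2\le\mathrm{KL}$, and $h^2$ is convex in each argument. We use two standard facts about the cube [24,28].

- **(F1)** Two subsets of $\{0,1\}^k$, each of density at least $\tau$, contain points at Hamming distance at most $\sqrt{2k\ln(1/\tau)}$ from each other.
- **(F2)** Suppose a Hilbert-valued $f$ moves by at most $w(i)$ when bit $i$ is flipped. Then $\mathbb E\|f(y)-f(y')\|^2\le|w|_2^2/2$ for independent uniform $y,y'$.

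A metric space has *dimension at most $b$* if every set of diameter at most $\delta$ is covered by $2^b$ sets of diameter at most $\delta/2$. This holds for every metric on $b$-bit words. It holds with $b=O(k)$ for subsets of a $k$-dimensional normed space.

**Definition 1.** A *modulus* is a monotone function $\omega:[0,\infty]^k\to[0,\infty]$ such that

$$\omega(0)=0,\qquad\omega(\alpha+\alpha')\le\omega(\alpha)+\omega(\alpha'),\qquad\omega(c\alpha)\le c\,\omega(\alpha)\quad(c\ge1).$$

It is a modulus *for* a map $g$ between metric spaces if always

$$d(g(\bar a),g(\bar a'))\le\omega\bigl(d(a_1,a_1'),\dots,d(a_k,a_k')\bigr).$$

### 3.2 The Language

Fix integers $r,b\ge1$. The language has the following parameters, all of which may depend on $n$:

⋆ a collection of *types*, each a Polish metric space of dimension at most $b$, including $\{0,1\}$;

⋆ a collection of measurable *operators* $g$ of arity at most $r$, each with a modulus $\omega_g$;

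⋆ a collection of *procedures* $\kappa$, which are probability kernels of arity at most $r$, each with a modulus $\omega_\kappa$ for the Hellinger distance.

The primitives need not be computable. Programs are given by

$$P::=\mathtt{skip}\mid P;P\mid v:=g(\bar u)\mid\mathtt{do}\ v\leftarrow\kappa(\bar u)\mid\mathtt{if}\ u\ \mathtt{then}\ P\ \mathtt{else}\ P\mid\mathtt{loop}\ N\ \mathtt{do}\ P.$$

The dataset is held in read-only variables $x_1,\dots,x_n$, and the other variables have fixed initial values. A program *runs in time $T$* if, on every input, it almost surely executes at most $T$ assignments and calls. The sizes of the program and of its proof are unrestricted.

### 3.3 Distance Assertions

A *distance assertion* $\phi$ assigns a vector $\phi(v)\in[0,\infty]^n$ to each variable. For two runs whose datasets differ only at coordinate $i$, it stands for

$$\bigwedge_v\ d\bigl(v\langle1\rangle,v\langle2\rangle\bigr)\le\phi(v)(i).$$

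Grades come from the preordered monoid $([0,\infty]^n,\le,0,+)$. Each coordinate has its own budget, so parallel composition is built in. Table 1 gives the rules of GHL for these assertions. Moduli and squares act coordinatewise.

$$\frac{}{\vdash_0\{\phi\}\,\mathtt{skip}\,\{\phi\}}\qquad
\frac{\vdash_m\{\phi\}P_1\{\chi\}\quad\vdash_{m'}\{\chi\}P_2\{\psi\}}{\vdash_{m+m'}\{\phi\}P_1;P_2\{\psi\}}$$

$$\frac{}{\vdash_0\{\phi\}\,v:=g(\bar u)\,\{\phi[v\mapsto\omega_g(\phi(\bar u))]\}}\qquad
\frac{m=\omega_\kappa(\phi(\bar u))^2}{\vdash_m\{\phi\}\,\mathtt{do}\ v\leftarrow\kappa(\bar u)\,\{\phi[v\mapsto0]\}}$$

$$\frac{\phi(u)=0\quad\vdash_m\{\phi\}P_1\{\psi\}\quad\vdash_m\{\phi\}P_2\{\psi\}}{\vdash_m\{\phi\}\,\mathtt{if}\ u\ \mathtt{then}\ P_1\ \mathtt{else}\ P_2\,\{\psi\}}$$

$$\frac{\forall j<N.\ \vdash_{m_j}\{\phi_j\}P\{\phi_{j+1}\}}{\vdash_{\sum m_j}\{\phi_0\}\,\mathtt{loop}\ N\ \mathtt{do}\ P\,\{\phi_N\}}\qquad
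\frac{\phi'\le\phi\quad m\le m'\quad\psi\le\psi'\quad\vdash_m\{\phi\}P\{\psi\}}{\vdash_{m'}\{\phi'\}P\{\psi'\}}$$

**Table 1.** Graded Hoare Logic with distance assertions.

**Definition 2.** Let $\phi_{\rm in}$ assign the unit vector $e_i$ to $x_i$, and $0$ to the other variables. A program $P$ is *$\eta$-certified* if $\vdash_m\{\phi_{\rm in}\}P\{\psi\}$ is derivable with $\psi(\mathit{out})=0$ and $m(i)\le\eta$ for all $i$.

### 3.4 Example Instantiations

*Example 1 (Operators).* Addition has modulus $\alpha_1+\alpha_2$, as does multiplication on $[0,1]$. The operators $\min$, $\max$ and $\ln(e^{a_1}+e^{a_2})$, and all binary Boolean gates, have modulus $\max(\alpha_1,\alpha_2)$. Clipping to $[0,1]$ has modulus $\min(\alpha,1)$. A selection between two values in $[0,1]$ by a private bit has modulus $\max(\alpha_1,\alpha_2,\alpha_3)$. Every operator has the modulus that equals $\infty$ away from $0$.

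A certified program can therefore run any algorithm on disjoint blocks of the data, clip the results and add them. It can also perform any computation on values already released.

*Example 2 (Completeness for sensitivity).* If a real function $f$ moves by at most $w(i)<\infty$ when bit $i$ is flipped, then McShane's formula gives

$$f(x)=\max_y\Bigl(f(y)-\sum_iw(i)\,|x_i-y_i|\Bigr).$$

The logic derives the bound $w$ for the right-hand side. So every true sensitivity bound is derivable for some program of time $2^{O(n)}$.

*Example 3 (Mechanisms).* The procedure $\mathtt{Lap}_{1/\varepsilon}$ has modulus $\varepsilon\alpha/2$. Gaussian noise of variance $\sigma^2$ has modulus $\alpha/(2\sigma)$. The exponential mechanism on $N$ certified scores can be sampled by descending a binary tree, with branching probabilities computed by $\ln(e^{a_1}+e^{a_2})$. Its grade is then $O(\varepsilon^2\log N)$.

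We grade by squared Hellinger distance because the usual privacy grades imply it. A lower bound for our logic therefore applies to them too.

**Proposition 1.** *Suppose the arguments of procedures range over convex subsets of normed spaces. Replace the sampling rule by any sound rule with the same postcondition that charges either a privacy cost $(\varepsilon,\delta)$ or a bound $\rho$ on Kullback–Leibler divergence, with costs added as in Table 1. If a program has total cost $(\varepsilon,\delta)$, respectively $\rho$, at every coordinate, then for suitable moduli it is $(\varepsilon^2+8\delta)$-certified, respectively $4\rho$-certified.*

*Proof.* Let $\omega_0(\alpha)$ be the supremum of $h(\kappa(\bar a),\kappa(\bar a'))$ over arguments within distances $\alpha$. It is monotone, and splitting line segments shows that it is subadditive. Thus $\omega_\kappa(\alpha)=\sup_{c\ge1}\omega_0(c\alpha)/c$ is a modulus with $\omega_0\le\omega_\kappa\le2\omega_0$.

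An $(\varepsilon,\delta)$-indistinguishable pair is a post-processing of the four-point pair of [19], whose affinity is $(1-\delta)/\cosh(\varepsilon/2)$. It therefore satisfies $h^2\le\varepsilon^2/4+2\delta$. Since $\varepsilon^2+8\delta$ is monotone and superadditive, derivations translate rule by rule. The second case follows from $h^2\le\mathrm{KL}$. ∎

The second case includes Rényi and zero-concentrated differential privacy.

## 4 Graded Circuits

Once its samples are fixed, a certified program unrolls into a circuit of the following kind.

**Definition 3.** A *graded circuit* of size $S>n$ is a sequence of nodes $1,\dots,S$. Node $v$ has a metric space $(D_v,d_v)$, a function $v:\{0,1\}^n\to D_v$ and a grade $w_v\in[0,\infty]^n$.

For $i\le n$, node $i$ is the input $x_i$, with grade $e_i$. Every other node has $k\le r$ earlier *children* $a_1,\dots,a_k$ and a modulus $\omega$ such that, for all $x,y,i$,

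$$d_v(v(x),v(y))\le\omega\bigl((d_{a_l}(a_l(x),a_l(y)))_{l\le k}\bigr),\qquad w_v(i)\ge\omega\bigl((w_{a_l}(i))_{l\le k}\bigr).$$

Node $S$ is the *output*. The spaces of all other nodes have dimension at most $b$.

Induction and subadditivity give soundness:

$$d_v(v(x),v(y))\le w_v(\Delta(x,y)).\tag{3}$$

**Theorem 1 (Bounded independence fools graded circuits).** *Let a graded circuit of size $S$ have output $f$ with grade $w$. Let $\mu$ be $t$-wise independent, let $0<\beta\le1/2$, and put $\Lambda=\ln(S/\beta)$. There is a coupling $(x,y)$ of $\mu$ and $U$ under which, with probability at least $1-\beta$,*

$$d(f(x),f(y))\le C\,r\sqrt{\frac{b\,\Lambda^5}{t}}\;|w|_1.$$

By (3) we may assume $r^2b\Lambda^5\le t/4$. We may also assume that all grades are finite. To arrange this, truncate all grades and moduli at a number exceeding the diameters of the finite ranges of the nodes. Set

$$\pi=\frac{(r+1)\Lambda}{t}<1,\qquad\gamma=\frac1{3S},\qquad N=\Bigl(\frac{2n}\gamma\Bigr)^b,\qquad\tau=\frac{\beta}{2S(n+1)N},$$

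$$\ell=\bigl\lceil\sqrt{2t\ln(1/\tau)}\bigr\rceil,\qquad L=\ell+\lceil\ell\ln(\ell/\gamma)\rceil.$$

Then $\ln(1/\tau)=O(b\Lambda)$ and $L=O(\sqrt{tb\Lambda^3})$.

### 4.1 Tokens, Windows and Typical Inputs

A *token* is a subset $J\subseteq[n]$, and its *cost* at $v$ is $w_v(J)$. Let $\nu$ be the distribution on tokens that includes each coordinate independently with probability $\pi$.

Let $\mathcal G_0$ contain all tokens. For $v=1,\dots,S-1$, let $c_v$ be the least number such that

$$\nu\{J\in\mathcal G_{v-1}:w_v(J)\le c_v\}\ge\frac1{2S},\tag{4}$$

and put $\mathcal G_v=\{J\in\mathcal G_{v-1}:w_v(J)\ge c_v\}$. Each step removes measure less than $1/(2S)$. So the construction is well defined and $\nu(\mathcal G_{S-1})>1/2$.

For $s\ge c_v$, let $F_v(s)$ be the set of coordinates that lie in no token of $\mathcal G_{v-1}$ whose cost at $v$ is at most $s$. These sets decrease with $s$, so there are at most $n+1$ of them. The largest, $H_v=F_v(c_v)$, is the *window* of $v$. The tokens in (4) all avoid $H_v$. Hence $(1-\pi)^{|H_v|}\ge1/(2S)$, which gives

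$$|H_v|\le t/(r+1).\tag{5}$$

We next discard rare inputs. Let $\bar\mu=(\mu+U)/2$, which is $t$-wise independent, and let $X_0=\{0,1\}^n$.

Consider a node $v<S$, one of its sets $F=F_v(s)$, and $z\in\{0,1\}^F$. Put $s_F=\max_{i\notin F}w_v(i)$. Each $i\notin F$ lies in a token of cost at most $s$, so $s_F\le s$. By (3), the values of $v$ on $\{x:x_F=z\}$ form a set of diameter at most $ns_F$. Partition these values into at most $N$ cells of diameter at most $\gamma s_F$. This partitions $\{x\in X_{v-1}:x_F=z\}$ into *$F$-classes*.

Obtain $X_v$ from $X_{v-1}$ by deleting, for every such $F$, all $F$-classes of $\bar\mu$-measure less than $\tau2^{-|F|}$. This deletes measure at most $(n+1)N\tau$. Therefore

$$\mu(X_{S-1}^{\,c})+U(X_{S-1}^{\,c})\le\beta.\tag{6}$$

### 4.2 The Exchange Argument

In contrast with (3), the next lemma places no condition on disagreements outside the window.

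**Lemma 1.** *Let $v<S$ and $x,y\in X_v$. If $J_1,\dots,J_L\in\mathcal G_v$ cover $\Delta(x,y)\cap H_v$, then*

$$d_v(v(x),v(y))\le(1+3\gamma)^v\sum_{j=1}^Lw_v(J_j).$$

*Proof.* We use induction on $v$. Let $W=\sum_jw_v(J_j)$. Order the tokens so that $w_v(J_j)=c_v+\delta_j$ with $\delta_1\ge\dots\ge\delta_L\ge0$. Put $T_j=\sum_{k\ge j}\delta_k$.

*Choosing a level.* There is a $j\le L-\ell+1$ with

$$\ell\delta_j\le T_j+\gamma W.\tag{7}$$

Otherwise $T_{j+1}\le(1-1/\ell)T_j$ for all these $j$. At $j=L-\ell+1$ we would then have $\ell\delta_j\le\ell T_j\le\ell e^{-(L-\ell)/\ell}W\le\gamma W$, so (7) would hold after all.

Fix such a $j$, and put $s=w_v(J_j)\le W$ and $F=F_v(s)$. The tokens $J_j,\dots,J_L$ avoid $F$. Thus $J_1,\dots,J_{j-1}$ cover $\Delta(x,y)\cap F$.

*Changing the inputs.* Let $K$ be the union of $H_v$ and the windows of the children of $v$. If $v$ is the input $x_i$, let $K=H_v\cup\{i\}$ instead. By (5), $|K|\le t$. So each pattern on $K$ has $\bar\mu$-measure $2^{-|K|}$.

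The $F$-classes of $x$ and $y$ have measure at least $\tau2^{-|F|}$. Their projections to $\{0,1\}^{K\setminus F}$ therefore have density at least $\tau$. By (F1), these classes contain points $x',y'\in X_{v-1}$ for which

$$E=\Delta(x',y')\cap(K\setminus F)$$

has at most $\ell$ elements. Moreover $x'_F=x_F$ and $y'_F=y_F$, and

$$d_v(v(x),v(y))\le d_v(v(x'),v(y'))+2\gamma W.\tag{8}$$

*Exchanging the tokens.* Keep $J_1,\dots,J_{j-1}$. Each element of $E$ lies outside $F$, and hence in a token of $\mathcal G_{v-1}$ of cost at most $s$. Replace the next $\ell$ tokens by such tokens, chosen to cover $E$. Replace all remaining tokens by a token of $\mathcal G_{v-1}$ of cost at most $c_v$.

The new tokens $J'_1,\dots,J'_L\in\mathcal G_{v-1}$ cover $\Delta(x',y')\cap K$. By (7), their total cost at $v$ satisfies

$$W'\le W-T_j+\ell\delta_j\le(1+\gamma)W.$$

If $v$ is the input $x_i$, then $i\in K$ gives $d_v(v(x'),v(y'))\le W'$. Otherwise the induction hypothesis applies to each child $a$, since $X_{v-1}\subseteq X_a$, $\mathcal G_{v-1}\subseteq\mathcal G_a$ and $H_a\subseteq K$. It gives

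$$d_a(a(x'),a(y'))\le(1+3\gamma)^{v-1}\sum_k\sum_{i\in J'_k}w_a(i).$$

The properties of the modulus of $v$ now give $d_v(v(x'),v(y'))\le(1+3\gamma)^{v-1}W'$. In both cases (8) completes the induction. ∎

*Proof of Theorem 1.* The mean of $w(J)$ under $\nu$ is $\pi|w|_1$. By Markov's inequality, some $J\in\mathcal G_{S-1}$ has $w(J)\le2\pi|w|_1$.

The windows of the children of the output contain at most $t$ coordinates in total. Couple $x\sim\mu$ and $y\sim U$ so that they agree on these coordinates. By (6), both lie in $X_{S-1}$ with probability at least $1-\beta$. In that event, apply Lemma 1 to each child with $L$ copies of $J$, and then apply the modulus of the output. Since $(1+3\gamma)^S\le e$,

$$d(f(x),f(y))\le eL\,w(J)\le2eL\pi|w|_1=O\bigl(r\sqrt{b\Lambda^5/t}\bigr)|w|_1.\qquad∎$$

*Remark 1.* Suppose every type is a connected graph on at most $2^b$ vertices with its path metric, as for machine integers. Then the argument covers *every sound* assignment rule between distance assertions.

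The strongest such rule uses the exact modulus of continuity. This is integer-valued and subadditive on integer vectors, but may fail the scaling condition of Definition 1. Run the proof with $\gamma=0$, $N=2^b$ and single points as cells, so that scaling is never used. The $\delta_j$ are now integers at most $n2^b$. If (7) always failed, then $T_j$ would decay geometrically while $\delta_j\ge1$. So $L=O(\ell(b+\Lambda))$ suffices, and the bound grows by a factor $O(b)$.

## 5 Nonexpansive Networks

Some analyses bound the distances of many variables jointly. Fuzz verifies sorting by observing that a conditional swap does not increase the $\ell_1$ distance between two memories [30]. Lipschitz neural networks use the same reasoning in $\ell_2$ [1]. When the memory is large, these invariants are outside the scope of Section 4.

**Definition 4.** Let $1\le p\le2$. An *$\ell_p$-network* has real registers, initialised to $Ax$ for a matrix $A$, and a sequence of gates. Each gate updates $k\le r$ registers by a map $\mathbb R^k\to\mathbb R^k$ that is nonexpansive in $\ell_p$. The output is the final value of the first register.

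The *size* $S$ is $n$ plus the number of registers and gates. The *grade* is $w(i)=\|Ae_i\|_p$. Writing $A_v$ for the rows of $A$, we put $\|A\|=(\sum_v|A_v|_2^p)^{1/p}$.

The output moves by at most $w(i)$ when bit $i$ is flipped. The triangle inequality over columns gives $\|A\|\le|w|_1$.

**Theorem 2 (Bounded independence fools networks).** *If $f$ is the output of an $\ell_p$-network of size $S$ and $\mu$ is $t$-wise independent, then*

$$|\mathbb E_\mu f-\mathbb E_Uf|\le C\Bigl(\frac{(r\ln S)^7}{t}\Bigr)^{1/8}\|A\|.$$

### 5.1 A Signed Coupling

On $\mathbb R^n$ with the standard Gaussian measure, let $T_\rho$ be the noise operator. It multiplies the Hermite component of degree $j$ by $\rho^j$. The following lemma is proved in the appendix.

**Lemma 2.** *Let $\lambda\ge2$ and $0<\sigma\le1/2$, and let $B:\mathbb R^n\to[e^{-\lambda},1]$ be measurable. Some real polynomial $g$ of degree $O(\lambda^7/\sigma^2)$ satisfies $\|g-\sqrt{T_{1-\sigma}B}\|_4\le e^{-\lambda}$.*

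For a signed measure $\Gamma$ on pairs $(x,y)$ of datasets, $\Gamma[\Psi]$ denotes the integral of $\Psi$.

**Proposition 2.** *Let $\mu$ be $t$-wise independent and $\lambda\ge2$. Suppose that $\sigma=C_0(\lambda^7/t)^{1/2}\le1/2$, where $C_0$ is a large absolute constant. There is a signed measure $\Gamma$ such that:*

1. *its marginals are $\mu$ and $U$;*
2. *$|\Gamma[u(x)u'(y)]|\le\|u\|_\infty\|u'\|_\infty$ for all complex functions $u,u'$;*
3. *$\Gamma[(\alpha\cdot(x-y))^2]\le\sqrt\sigma\,|\alpha|_2^2$ for all $\alpha\in\mathbb R^n$;*
4. *$\Gamma(X\times Y)\ge-5e^{-\lambda}$ for all sets $X,Y$ of datasets.*

*Proof.* Put $\rho=1-\sigma$ and $k=\lfloor t/2\rfloor$. For large $C_0$ we have $\rho^k\le\min(e^{-\lambda},\sqrt\sigma)$, and the degree in Lemma 2 is at most $k/2$.

Draw $x\sim\mu$ and independent standard Gaussians $Z_i$, and put $\xi_i=(2x_i-1)|Z_i|$. Any $t$ coordinates of $\xi$ are independent standard Gaussians. So every polynomial of degree at most $t$ has its Gaussian expectation under $\xi$.

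Extend a function $u'$ on the cube to $\mathbb R^n$ by reading off signs. Let $P_{u'}$ be the part of $T_\rho u'$ of Hermite degree at most $k$. Define $\Gamma$ by the bilinear formula

$$\Gamma[u(x)u'(y)]=\mathbb E\,[u(x)P_{u'}(\xi)].$$

Taking $u=1$ or $u'=1$ gives item 1. Since $2k\le t$, we have $\mathbb E|P_{u'}(\xi)|^2=\|P_{u'}\|_2^2\le\|u'\|_\infty^2$. This gives item 2.

For item 3, put $\chi_i(x)=2x_i-1$. Pairwise independence gives $\Gamma[\chi_i(x)\chi_j(y)]=0$ for $i\ne j$. Sheppard's formula [28] gives

$$\Gamma[\chi_i(x)\chi_i(y)]\ge1-\tfrac2\pi\arccos\rho-\rho^k\ge1-2\sqrt\sigma.$$

Now expand $\frac14(\alpha\cdot\chi(x)-\alpha\cdot\chi(y))^2$ and use item 1.

For item 4, apply Lemma 2 to $B=\max(1_Y,e^{-\lambda})$. Hölder's inequality gives $\|g^2-T_\rho B\|_2\le3e^{-\lambda}$. Also $\|T_\rho B-P_{1_Y}\|_2\le e^{-\lambda}+\rho^k\le2e^{-\lambda}$. The polynomial $g^2-P_{1_Y}$ has degree at most $k$, so its $L^2$ norm under $\xi$ is also at most $5e^{-\lambda}$. Hence

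$$\Gamma(X\times Y)\ge\mathbb E[1_X(x)g(\xi)^2]-5e^{-\lambda}\ge-5e^{-\lambda}.\qquad∎$$

### 5.2 Local Inequalities

Fix a network of size $S$, where we may assume $r\le S$. Call a function *local* if it has the form

$$\Psi(x,y)=c_0+\sum_{l=1}^{2r}c_l\,\varphi_l\bigl(a_l(x)-a_l(y)\bigr).$$

Here $|c_l|\le S^2$, each real function $a_l$ has oscillation at most $S$, and each $\varphi_l(s)$ is one of $s$, $|s|^p$ and $s^2$.

**Lemma 3.** *Take $\lambda=C_1r\ln S$ in Proposition 2, with $C_1$ a large absolute constant. If $\Psi$ is local and everywhere nonnegative, then $\Gamma[\Psi]\ge-S^{-3}$.*

*Proof.* Round every $a_l$ down to a multiple of $\zeta=S^{-C_2}$, obtaining $\hat\Psi$. The total variation of $\Gamma$ may be large, so we control the rounding through item 2.

If $\varphi_l(s)=s$, item 1 shows that rounding changes the integral of $\varphi_l(a_l(x)-a_l(y))$ by at most $\zeta$. Otherwise extend $\varphi_l$ periodically from $[-2S,2S]$. The extension is continuous and its derivative has variation $O(S)$ per period. Its $j$th Fourier coefficient is therefore $O(S^2/j^2)$ for $j\ne0$.

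The $j$th character of $a_l(x)-a_l(y)$ is a function of $x$ times a function of $y$. Rounding changes each factor by at most $\min(2,|j|\zeta)$. By item 2, the integral changes by at most

$$O(S^2)\sum_{j\ge1}\min(1,j\zeta)/j^2=O(S^2\sqrt\zeta).$$

Thus $|\Gamma[\Psi]-\Gamma[\hat\Psi]|=O(rS^4\sqrt\zeta)$.

Adding a constant $O(rS^3\zeta)$ makes $\hat\Psi$ nonnegative. The result is bounded by $O(rS^4)$, and is constant on each part of a partition into at most $(S/\zeta+2)^{4r}$ rectangles. Items 1 and 4 give

$$\Gamma[\hat\Psi]\ge-O(rS^3\zeta)-O(rS^4)(S/\zeta+2)^{4r}e^{-\lambda}.$$

Choose $C_2$ large, and then $C_1$. ∎

*Proof of Theorem 2.* The case $A=0$ is trivial, so rescale to $\|A\|=1$. Every register then has oscillation at most $\sqrt n$ at all times. Take $\lambda$ as in Lemma 3 and $\sigma$ as in Proposition 2. Put $\theta=\sigma^{1/4}\ge n^{-1/8}$. We show that the difference of means is $O(\theta)$.

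If $\sigma>1/2$, draw $x\sim\mu$ and $y\sim U$ independently. Jensen's inequality and pairwise independence give $\mathbb E\|A(x-y)\|_p^p\le\sum_v|A_v|_2^p=1$, which suffices.

Suppose $\sigma\le1/2$. Let $D_v$ be the current difference of register $v$ on inputs $x$ and $y$. Put $u_v=\theta(|A_v|_2+1/S)\in[S^{-2},2]$. Initially $D_v=A_v\cdot(x-y)$. Apply Lemma 3 to the inequality $|D_v|^p\le u_v^p+u_v^{p-2}D_v^2$, and use item 3. This gives

$$\sum_v\Gamma[|D_v|^p]\le2\sum_vu_v^p+S^{-2}\le8\theta^p+S^{-2}.$$

The nonexpansiveness of a gate is a local inequality, so each gate raises the left side by at most $S^{-3}$. At the end, each summand is at least $-S^{-3}$ by Lemma 3. Hence the final difference $D=f(x)-f(y)$ satisfies

$$\Gamma[|D|^p]\le8\theta^p+3S^{-2}\le11\theta^p.$$

Finally, apply Lemma 3 to $\pm D\le\theta+\theta^{1-p}|D|^p$. By item 1,

$$|\mathbb E_\mu f-\mathbb E_Uf|=|\Gamma[D]|\le13\theta.\qquad∎$$

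## 6 Lower Bounds for Graded Programs

We may extend the language with *network calls* $\mathtt{do}\ v\leftarrow\kappa(f(x))$. Here $f$ is an $\ell_p$-network with grade $w$, and $\kappa$ is any kernel on $\mathbb R$ with $h(\kappa(a),\kappa(a'))\le|a-a'|$. The call has grade $w^2$, sets $\phi(v)$ to $0$, and takes time equal to the size of the network. We will say explicitly when such calls are allowed.

### 6.1 Graded Protocols

**Definition 5.** A *graded protocol* of size $S$ and grade $\eta$ draws a finite transcript $z$ by sampling $z_j\sim P_j(x,z_{<j})$ in turn, from kernels on standard Borel spaces. Its output is a function of $z$. We require the following for every $z$.

1. Each map $x\mapsto P_j(x,z_{<j})$ is the output of a graded circuit of size at most $S$, for the Hellinger distance, with some grade $w_j$. If network calls are allowed, it may instead be a call to a network of size at most $S$ and grade $w_j$.
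2. For every $i$, we have $\sum_jw_j(i)^2\le\eta$.

The circuits and their grades may depend on earlier samples. Protocols thus include dependent grading, which is listed as future work in [10].

**Lemma 4.** *An $\eta$-certified program running in time $T$ has the same output distributions as a graded protocol of size $O(n+rT)$ and grade $\eta$.*

*Proof.* Fix the values $z$ returned by the calls, and treat them as constants of grade $0$. Induction on the derivation shows three things:

- the control path does not depend on $x$;
- each variable is computed by a circuit whose grade is at most the asserted one;
- the squared grades of the calls sum to at most the grade of the judgement.

An assignment adds a node with modulus $\omega_g$. The distribution sampled by a procedure call is an output node with modulus $\omega_\kappa$. A guard has grade $0$, so by (3) it does not depend on $x$. The remaining rules follow from addition and monotonicity.

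The final value of $\mathit{out}$ also has grade $0$, so it depends only on $z$. Cut off every path after time $T$, and pad short paths with constant samples. ∎

### 6.2 Indistinguishability

We need a weak chain rule for Hellinger distance. Sharper forms go back to Jayram [18].

**Lemma 5.** *Let $P,Q$ be the laws of transcripts generated by kernels $P_j,Q_j$, and put $h_j=h(P_j(z_{<j}),Q_j(z_{<j}))$. Then*

$$\mathrm{TV}(P,Q)\le2\Bigl(\mathbb E_Q\sum_jh_j^2\Bigr)^{1/3}.$$

*Proof.* Fix $u>0$. Let $P'$ use $P_j$ when $\sum_{l\le j}h_l^2\le u$, and $Q_j$ otherwise. Along every transcript, the squared distances between the kernels of $P'$ and $Q$ sum to at most $u$. A pair at distance $h$ has affinity $1-h^2/2$, so backward induction shows that $P'$ and $Q$ have affinity at least $1-u/2$. Hence $\mathrm{TV}(P',Q)\le\sqrt u$.

The measures $P$ and $P'$ agree on the event $G=\{\sum_jh_j^2\le u\}$. So every event $E$ satisfies

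$$Q(E)-P(E)\le Q(G^c)+\sqrt u\le u^{-1}\,\mathbb E_Q\sum_jh_j^2+\sqrt u.$$

Optimise over $u$. ∎

**Theorem 3 (Bounded independence fools graded protocols).** *Let $P(x)$ be the law of the transcript of a graded protocol of size $S$ and grade $\eta$. Put*

$$R=r^2b\,\frac nt\,\ln^5S,$$

*and add $n\,((r\ln S)^7/t)^{1/8}$ to $R$ if network calls are allowed. There is a distribution $Q$ such that every $t$-wise independent $\mu$ satisfies*

$$\mathbb E_{x\sim\mu}\,\mathrm{TV}(P(x),Q)\le C\,(Rn\eta)^{1/3}.$$

*Proof.* Fix $z$ and $j$, omit $z$ from the notation, and write $w=w_j$. We claim that, for independent $x\sim\mu$ and $y\sim U$,

$$\mathbb E\,h(P_j(x),P_j(y))^2\le CR\,|w|_2^2.\tag{9}$$

For a circuit, couple $x$ with a uniform $y'$ by Theorem 1 with $\beta=1/n$, independently of $y$. The distance never exceeds $|w|_1\le\sqrt n\,|w|_2$, so

$$\mathbb E\,h(P_j(x),P_j(y'))^2\le\Bigl(\frac{Cr^2b\ln^5S}{t}+\frac1n\Bigr)|w|_1^2\le CR\,|w|_2^2.$$

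Hellinger distance is a Hilbert distance. So (F2) applies to $y,y'$, and (9) follows by the triangle inequality.

For a network $f$, put $\theta=((r\ln S)^7/t)^{1/8}$. For fixed $y$, the function $|f(\cdot)-f(y)|$ is a network with one more gate. Theorem 2 and (F2) give $\mathbb E|f(x)-f(y)|\le|w|_2+C\theta|w|_1$. Since $|f(x)-f(y)|\le|w|_1$,

$$\mathbb E|f(x)-f(y)|^2\le(\sqrt n+C\theta n)|w|_2^2\le CR\,|w|_2^2.$$

This proves (9).

Let $Q$ have kernels $Q_j(z_{<j})=\mathbb E_{y\sim U}P_j(y,z_{<j})$. By convexity and (9), every $z$ satisfies

$$\mathbb E_{x\sim\mu}\sum_jh\bigl(P_j(x,z_{<j}),Q_j(z_{<j})\bigr)^2\le CR\sum_j|w_j|_2^2\le CRn\eta.$$

Average over $z\sim Q$, and apply Lemma 5 and Jensen's inequality. ∎

### 6.3 The Separations

Recall $C_0$, $C_1$ and $\varepsilon=24/q=n^{-1+o(1)}$ from Section 2. A program *reconstructs the secret* if it outputs $s$ with probability at least $2/3$ on every $x\in C_s$, for $s=0,1$.

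**Theorem 4 (The price of distance assertions).** *Let $r,b\le n^{o(1)}$.*

1. *A polynomial-time $\varepsilon$-differentially private program reconstructs the secret. So does an $\varepsilon^2$-certified program of time $2^{O(n)}$.*
2. *Fix $0\le c<1$. For any choice of types, operators and procedures, an $n^c\varepsilon^2$-certified program that reconstructs the secret needs time*
$$\exp\bigl(n^{(1-c)/5-o(1)}\bigr).$$
3. *Fix $0\le c<1/8$. If network calls are also allowed, such a program needs time*
$$\exp\bigl(n^{(1-8c)/7-o(1)}\bigr).$$

*The lower bounds also hold for the size of graded protocols.*

*Proof.* Distinct elements of $C_0\cup C_1$ differ by a nonzero polynomial of degree at most $q/2$. They therefore differ in at least $q/2$ symbols. If $x$ is within fewer than $q/4$ bits of $C_1$, Reed–Solomon decoding finds the nearest element in polynomial time. This computes $f_*$.

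Program (2) is an instance of the Laplace mechanism. On $C_0\cup C_1$ it errs with probability $\frac12e^{-\varepsilon q/8}<0.03$. Examples 2 and 3 give the certified version. This proves item 1.

By interpolation, any $q/2$ symbols of a uniform element of $C_s$ are uniform. Its bits are therefore $t$-wise independent for $t=q/2=n^{1-o(1)}$. If a protocol reconstructs the secret, its transcripts under these two input distributions are at total variation distance at least $1/3$. Theorem 3 compares both with the same $Q$, so $Rn\eta=\Omega(1)$. With $\eta=n^{c-2+o(1)}$, this gives

$$R\ge n^{1-c-o(1)}.$$

Without networks, we conclude that $\ln^5S\ge n^{1-c-o(1)}$. With networks, either this holds or $\ln^7S\ge n^{1-8c-o(1)}$, and the second conclusion is the weaker one. Lemma 4 transfers the bounds from $S$ to the running time. ∎

The same sets give separations for deterministic computation. Call a feedforward neural network *spectrally normalised* if all its weight matrices have operator norm at most $1$. Its biases are arbitrary. Its activations may be MaxMin or any coordinatewise $1$-Lipschitz functions, such as ReLU.

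**Corollary 1.**

1. *Fix $0\le c<1/2$ and let $r,b\le n^{o(1)}$. A graded circuit that approximates $f_*$ within $q/16$, with grade at most $n^c$ in every coordinate, has size at least $\exp(n^{(1-2c)/5-o(1)})$.*
2. *The function $F(x)=\max(0,\sqrt q/4-\operatorname{dist}_2(x,C_1))$ is $1$-Lipschitz on Euclidean $\mathbb R^n$, and is computable to any given precision in polynomial time. Fix $0\le c<1/8$. If $f$ is spectrally normalised and $n^cf$ approximates $F$ within $\sqrt q/16$ on $\{0,1\}^n$, then $f$ has at least $\exp(n^{(1-8c)/7-o(1)})$ neurons.*

*Proof.* For item 1, apply Theorem 1 with $\beta=1/4$ to the uniform distributions on $C_0$ and $C_1$. Glue the two couplings along $U$. Both estimates hold together with positive probability, so $q/8\le Cr\sqrt{b\Lambda^5/t}\;n^{1+c}$. This is the stated bound.

For item 2, suppose $x$ is at Euclidean distance less than $\sqrt q/4$ from an element of $C_1$. Rounding $x$ gives fewer than $q/4$ wrong bits, so decoding computes $F$. Also $F=0$ on $C_0$ and $F=\sqrt q/4$ on $C_1$.

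Suppose $f$ has $M$ neurons, counting its inputs. Pad each weight matrix to size $M\times M$. By the singular value decomposition, it is a product of $O(M^2)$ plane rotations and coordinate scalings by factors in $[-1,1]$. Thus $f$ is an $\ell_2$-network of size $S=O(M^3)$, with $r=2$ and $\|A\|=\sqrt n$. Applying Theorem 2 to both distributions gives

$$n^{-c}\sqrt q/8\le C\sqrt n\,(\ln^7S/t)^{1/8},$$

as required. ∎

## 7 Related Work

Our logic is the relational form of GHL [10], with restricted assertions and a more permissive loop rule. Its sampling rule follows apRHL [3] and its extensions to other divergences [31]. Its treatment of assignments abstracts the Lipschitz matrices of Chaudhuri et al. [6] and the scalar rules of Fuzz, DFuzz, Duet and Fuzzi [9,27,30,36]. Gaboardi, Nissim and Purser [11] study the complexity of deciding whether a given program is private. Our bounds concern the running time of the best program that has a proof.

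The closest lower bounds in privacy are for black-box access. Linder et al. [23] and Steinke and Steinke [33] show that privately evaluating an unknown function can require exponentially many queries. Here the function is explicit, and the programmer may use its structure freely. In the positive direction, Leeman and Manurangsi [22] show that adaptive Gaussian noise nearly matches the exponential mechanism. Our obstruction lies in certifying the sensitivity of the query, since (2) adds noise only once.

Theorem 4 is an analogue for sensitivity of the gap between monotone and general circuits [34], and of the gap for hazard-free circuits [17]. Discarding a few exceptional objects at each gate is in the tradition of monotone lower bounds [13], where bounded independence and codes have also been used [5,15]. To our knowledge the token exchange is new. Bounded independence is known to fool constant-depth circuits [4] and, with added noise, product tests [14].

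The signed coupling is modelled on the pseudo-distributions used in extension complexity, where approximation by low-degree squares is also central [21]. Lemma 2 uses the idea of local hyperconcentration under Gaussian restrictions [20,29]. Its last step is a form of Meyer's estimate on tail spaces, as developed by Mendel and Naor [26].

For Lipschitz networks, earlier work concerns universality [1,12], limitations of $\ell_\infty$ architectures [35], and the depth needed for high accuracy [16]. In particular, Goujon [12] proves that spectrally normalised ReLU networks are universal. Corollary 1 shows that this universality cannot be efficient, even for polynomial-time targets and with a polynomial loss in the Lipschitz constant.

## 8 Conclusion

Distance assertions can certify every true sensitivity bound, but only at an exponential cost in running time. Neither new primitives of small arity nor dependent grades remove this cost. Assertions about values do remove it for our task, which gives a quantitative reason for combining grades with a full assertion logic.

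*Future work.* Our results have three limits, each of which suggests a problem.

First, we treat separate distances and joint $\ell_p$ distances by different methods, and a single query must use one or the other. We do not cover arbitrary nesting of the two, as in Fuzz with both kinds of product and conditional swaps. A common generalisation of Theorems 1 and 2 would address that language in full.

Second, our sampling rule makes the two samples equal. We do not cover the shifted couplings and pointwise equality rule used for the sparse vector technique [2], or rules for privacy amplification.

Third, the separation has a polynomially small privacy parameter. For a one-bit task with constant error the parameter must be small, since otherwise randomised response applied to the answer is already certified. Whether some task with a long output gives an exponential separation at constant $\varepsilon$ is open.

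## Appendix: Proof of Lemma 2

We use two standard results about the Gaussian noise operator.

- *Hypercontractivity* [28, Ch. 11]. If $1<p\le p'$ and $0\le\rho\le\sqrt{(p-1)/(p'-1)}$, then $\|T_\rho u\|_{p'}\le\|u\|_p$.
- *Analyticity* [32, Ch. III]. The operators $T_{e^{-\zeta}}$ form a holomorphic family of contractions of $L^4$ on the sector $|\arg\zeta|<\pi/4$.

Put

$$\rho=1-\sigma,\qquad G=\sqrt{T_\rho B},\qquad d=\lceil2\lambda\rceil+3,\qquad\gamma=\frac{\sigma}{2^{16}d\lambda}.$$

Write a standard Gaussian as $\xi=\sqrt{1-\gamma}\,\xi'+\sqrt\gamma\,z$, with $\xi'$ and $z$ independent standard Gaussians.

**Step 1: approximation after a restriction.** Fix $\xi'$. We show that $G$, as a function of $z$, is within $4^{1-d}$ in $L^4$ of a polynomial of degree less than $d$.

Let $a=(\rho^2\gamma+1-\rho^2)^{1/2}$ and $\vartheta=\rho\sqrt\gamma/a$, so that $\vartheta^2\le\gamma/\sigma$. The function $y\mapsto B(\rho\sqrt{1-\gamma}\,\xi'+ay)$ has a mean $\bar B\in[e^{-\lambda},1]$. Let $u$ be this function divided by $\bar B$. Then

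$$G^2=\bar B\cdot T_\vartheta u(z),\qquad\mathbb Eu=1,\qquad0\le u\le e^\lambda.$$

In particular $\|u\|_{1+1/\lambda}\le e$. By hypercontractivity, the Hermite components $u_j$ of $u$ satisfy

$$\|u_j\|_{4d}\le(4d)^{j/2}\|u_j\|_2\le e\,(4d\lambda)^{j/2}.$$

Since $\vartheta\sqrt{4d\lambda}\le1/128$, the function $M=\sum_{j\ge1}(32\vartheta)^j|u_j|$ has $\|M\|_{4d}\le e/3<1$. Put $m=(1+M)/32$. Then $\|4m\|_{4d}\le1/4$, and $|\vartheta^ju_j|\le m^j$ for all $j\ge1$.

For almost every $z$, the series $\sum_{j\ge1}\vartheta^ju_j(z)\zeta^j$ has absolute value less than $1$ on the disc $|\zeta|<1/(2m)$. On this disc write

$$\Bigl(1+\sum_{j\ge1}\vartheta^ju_j(z)\zeta^j\Bigr)^{1/2}=\sum_{j\ge0}g_j(z)\zeta^j.$$

The binomial series shows that $g_j$ is a polynomial of degree at most $j$. Cauchy's estimate gives $|g_j|\le\sqrt2\,(2m)^j$. Let $\tilde g=\sqrt{\bar B}\sum_{j<d}g_j$.

If $4m\le1$, we may set $\zeta=1$, which gives $|G-\tilde g|\le2\sqrt2\,(2m)^d$. If $4m>1$, then

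$$|G-\tilde g|\le1+\sqrt2\sum_{j<d}2^{-j}(4m)^j\le4(4m)^d.$$

So $|G-\tilde g|\le4(4m)^d$ in both cases. Therefore $\|G-\tilde g\|_4\le4\|4m\|_{4d}^d\le4^{1-d}$.

**Step 2: extrapolation.** Let $T^z$ denote noise applied to $z$ alone. The operator

$$\sum_{j=0}^d(-1)^j\binom dj\,T^z_{1-j/d}$$

has norm at most $2^d$ on $L^4$. On Hermite degree $i$ it acts by the $d$th finite difference of $j\mapsto(1-j/d)^i$. It therefore annihilates polynomials of degree less than $d$. By Step 1, it maps $G$ to a function of $L^4$ norm at most $4\cdot2^{-d}$.

Replacing $z$ by a $(1-s)$-correlated copy replaces $\xi$ by a $(1-s\gamma)$-correlated copy. Hence $\mathbb E[T^z_{1-s}G\mid\xi]=T_{1-s\gamma}G(\xi)$. Conditional expectation contracts $L^4$, so

$$\Bigl\|G+\sum_{j=1}^d(-1)^j\binom dj\,T_{1-j\gamma/d}\,G\Bigr\|_4\le4\cdot2^{-d}\le\tfrac12e^{-\lambda}.\tag{10}$$

**Step 3: truncation.** We show that, for $0<s<2$ and every integer $D\ge1$, the function $T_{e^{-s}}G$ is within $e^{-Ds^2/4}$ in $L^4$ of a polynomial of degree at most $D$.

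Let $\Phi(\zeta)$ be the class of $T_{e^{-\zeta}}G$ in the quotient of $L^4$ by these polynomials. On the triangle $|\arg\zeta|<\pi/4$, $\operatorname{Re}\zeta<2$, it is holomorphic and has norm at most $1$. Let $G^{>D}$ be the part of $G$ of Hermite degree above $D$. On the side $\operatorname{Re}\zeta=2$, hypercontractivity gives

$$\|\Phi(\zeta)\|\le\|T_{e^{-\zeta}}G^{>D}\|_4\le\|T_{e^{1-\zeta}}G^{>D}\|_2\le e^{-D}.$$

We have $\operatorname{Re}\zeta^2\le4$ on this side, and $\operatorname{Re}\zeta^2=0$ on the other two. By the maximum principle, $\|e^{D\zeta^2/4}\Phi(\zeta)\|\le1$ throughout the triangle. Taking $\zeta=s$ proves the claim. The polynomial can be made real by taking its real part.

Each operator in the sum in (10) is $T_{e^{-s}}$ for some $s$ with $\gamma/d\le s<2$. So $G$ is within

$$\tfrac12e^{-\lambda}+2^d\exp\bigl(-D\gamma^2/(4d^2)\bigr)$$

of a real polynomial of degree at most $D$. This is at most $e^{-\lambda}$ for some $D=O(d^3/\gamma^2)=O(\lambda^7/\sigma^2)$. ∎
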